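# The limit laws of the passage time of a heavy-tailed Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process which drifts to $-\infty$ and has no positive exponential moment is conditioned to pass above a high level. We find all distributions on $(0,\infty)$ that arise as limits of the passage time divided by a norming function tending to infinity. The mean may be infinite or undefined, and neither subexponentiality nor regular variation is assumed. Up to scale, the limits are the exponential law and a two-parameter family of mixtures of exponential laws. The domain of attraction of each mixture is determined, among all Lévy processes drifting to $-\infty$, in terms of the Lévy measure. In particular, a non-exponential limit for the passage time alone forces regular variation on both sides of the process. The domain of attraction of the exponential law is determined within the subexponential class.

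## 1. Introduction

Suppose a Lévy process or random walk drifts to $-\infty$, and is conditioned on the rare event that it passes above a high level $u$. The time $\tau_u$ which this takes is the time of ruin in insurance. It is usually studied under one of three kinds of assumption on the upward jumps.

- Under Cramér's condition, $\tau_u$ is asymptotically deterministic if the tilted mean is finite (Asmussen [1]), and can have a random limit otherwise (Foss and Puhalskii [16]).
- Under convolution equivalence, $\tau_u$ converges without norming (Griffin and Maller [18]).
- With heavy tails, the process typically moves away from the level for a long random time, and then crosses it in one jump.

This paper concerns the last case. For a finite mean, Asmussen and Klüppelberg [3] obtained Pareto and exponential limits for $\tau_u$, and Asmussen and Foss [2] extended these to dependent increments. For an infinite mean, the probability of passage was found by Denisov, Foss and Korshunov [10].

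The work closest to ours is that of Doney, Klüppelberg and Maller [13], who obtained joint limits for the passage time, the overshoot and the path, allowing an infinite mean. They assume that the ascending ladder heights are subexponential, that the positive tail lies in a maximum domain of attraction, and that the descending ladder heights satisfy a regular variation condition. Given the first and third assumptions, they show that the second is necessary for convergence of the overshoot.

These results leave open which limit laws the passage time can have, and what a limit law says about the process. The corresponding questions for the excess of a single random variable are answered by the theorem of Balkema and de Haan [4] and Pickands [20]. When the mean is infinite the passage time is harder, because its law mixes the two tails of the Lévy measure, and irregularities of one might conceivably be offset by irregularities of the other.

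We give the complete list of limit laws for heavy-tailed processes, with no regularity assumption on either tail. It consists of the laws in [3] and [13], and one further family, which belongs to slowly varying tails. For each non-exponential law we give necessary and sufficient conditions on the Lévy measure. It follows that all three assumptions of [13] are necessary for their non-exponential passage time limits. The exponential limit, on the other hand, needs no regularity of the negative tail at all.

Section 2 fixes notation and Section 3 states the results. They are proved in Sections 4–6, and transferred to random walks in Section 7.

## 2. Setting up

Let $(X_t)_{t\ge0}$ be a real Lévy process with $X_0=0$ and Lévy measure $\Pi$. For $x>0$ put $\overline\Pi^+(x)=\Pi(x,\infty)$ and $\overline\Pi^-(x)=\Pi(-\infty,-x]$. For $u\ge 0$ let
$$M=\sup_{t\ge0}X_t,\qquad \tau_u=\inf\{t>0:X_t>u\},\qquad \psi(u)=P(\tau_u<\infty)=P(M>u).$$
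Our only standing assumption is
$$X_t\to-\infty\ \text{a.s.},\qquad \psi(u)>0\ \text{ for all }u\ge0. \tag{2.1}$$
The second condition just excludes monotone paths. We call $X$ *heavy-tailed* if $Ee^{\varepsilon X_1}=\infty$ for all $\varepsilon>0$. Unspecified limits are taken as $u\to\infty$, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$.

Write $P^{(u)}=P(\,\cdot\mid\tau_u<\infty)$ and $w_u(t)=P^{(u)}(\tau_u>t)$. For a stopping time $\sigma$, an event $B\in\mathcal F_\sigma$ and $s\ge0$, the strong Markov property gives
$$\psi(u)P^{(u)}(B,\ \tau_u>\sigma+s)=E\big[\psi(u-X_\sigma)\,w_{u-X_\sigma}(s);\ B,\ \sigma<\tau_u\big]. \tag{2.2}$$
The convergence we study is
$$\tau_u/r(u)\Rightarrow W\ \text{ under }P^{(u)},\qquad\text{where } r(u)\to\infty\ \text{ and }\ P(0<W<\infty)=1. \tag{2.3}$$
A constant $W$ is allowed. We put $w(t)=P(W>t)$.

The variable $W$ is *new better than used* (NBU) if $w(t+s)\le w(t)w(s)$ for all $s,t\ge0$. It is *new worse than used* (NWU) if the reverse inequality always holds. An NBU variable has an exponentially bounded tail. A variable with both properties is exponential.

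$\mathrm{RV}(\alpha)$ denotes the functions regularly varying at infinity with index $\alpha$; see [6]. A positive non-increasing function $f$ is *long-tailed* if $f(u+1)\sim f(u)$, and *dominatedly varying* if $f(2u)\asymp f(u)$. We write $M\in\mathcal S$ if $M$ is subexponential, that is, if $P(M+M'>u)\sim2\psi(u)$ for an independent copy $M'$. This implies that $\psi$ is long-tailed. It holds whenever $\psi$ is long-tailed and dominatedly varying (Goldie [17]), and so whenever $\psi$ is regularly varying.

We use some standard fluctuation theory [5, 12]. Let $H$ be the ascending ladder height process, which is killed. Let $Y$ be the descending ladder height process, which is not. In the compound Poisson case one ladder process is taken strict and the other weak. Normalise the local times so that the Wiener–Hopf factorisation holds with constant $1$ and $H$ is killed at rate $1$. The descending ladder time process then has mean $1$. Define
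$$A(x)=|EX_1|\ \text{ if }E|X_1|<\infty,\qquad A(x)=\int_1^x\overline\Pi^-(y)\,dy\ \text{ otherwise}.$$

Let $\overline\Pi_H$ and $\overline\Pi_Y$ be the Lévy tails of $H$ and $Y$, and let $\mathrm d_Y$ be the drift of $Y$. We quote three facts:
$$\overline\Pi_H(u)=\int_0^\infty E\,\overline\Pi^+(u+Y_t)\,dt; \tag{2.4}$$
$$\psi(u)\sim\overline\Pi_H(u)\quad\text{if }\overline\Pi_H\text{ is a subexponential tail}; \tag{2.5}$$
$$\mathrm d_Y+\int_0^x\overline\Pi_Y(y)\,dy\sim A(x)\quad\text{as }x\to\infty. \tag{2.6}$$
The first is due to Vigon [21], and the second is [19, Lemma 3.5]. The third is Wald's identity when the mean is finite, and is [13, Proposition 4.3] otherwise.

The time which $Y$ needs to travel a distance $x$ is measured by the function $b$ defined by
$$Ee^{-Y_t/x}=e^{-t/b(x)},\qquad x>0. \tag{2.7}$$
It is continuous, strictly increasing and unbounded. Also $b(x)/x$ is non-increasing, so $b$ is subadditive. Set $b(0)=b(0+)$, and $b(x)=0$ for $x<0$.

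We have $x/b(x)=\mathrm d_Y+\int_0^\infty e^{-y/x}\overline\Pi_Y(y)\,dy$. So (2.6) and Karamata's Tauberian theorem show that, for $0\le\alpha\le1$,
$$b\in\mathrm{RV}(\alpha)\iff A\in\mathrm{RV}(1-\alpha),\qquad\text{and then}\quad b(x)\sim\frac{x}{\Gamma(2-\alpha)A(x)}. \tag{2.8}$$

## 3. Main results

For $0\le\alpha\le1$ and $\kappa>0$, let $\Theta_{\alpha,\kappa}$ have density on $(0,\infty)$ proportional to
$$x^{\kappa-1}\exp(-x^{1/\alpha})\quad\text{if }\alpha>0,\qquad\qquad x^{\kappa-1}\mathbf 1_{\{x<1\}}\quad\text{if }\alpha=0.$$
With $\mathbf e$ an independent standard exponential variable, put
$$W_{\alpha,\kappa}=\mathbf e/\Theta_{\alpha,\kappa},\qquad\text{so that}\qquad P(W_{\alpha,\kappa}>t)=Ee^{-t\Theta_{\alpha,\kappa}}. \tag{3.1}$$
This tail is of order $t^{-\kappa}$, so $W_{\alpha,\kappa}$ is not NBU. By uniqueness of Laplace transforms, no two of these laws differ only by a scale factor. For $\alpha=1$ the tail is $(1+t)^{-\kappa}$.

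**Theorem 3.1.** *Assume (2.1), and let $X$ be heavy-tailed. If (2.3) holds, then, up to a scale factor, $W$ is either standard exponential or distributed as $W_{\alpha,\kappa}$ for some $\alpha\in[0,1]$ and $\kappa>0$. Each of these laws occurs.*

The next theorem gives the domains of attraction of the non-exponential laws. It does not assume heavy tails.

**Theorem 3.2.** *Assume (2.1).*

*(1) For $\alpha\in[0,1]$ and $\kappa>0$, the following are equivalent:*

- *(a) (2.3) holds for some $r$, with $W=W_{\alpha,\kappa}$;*
- *(b) $b\in\mathrm{RV}(\alpha)$, and $\psi(u)\sim Q_0(b(u))$ for some $Q_0\in\mathrm{RV}(-\kappa)$;*
- *(c) $A\in\mathrm{RV}(1-\alpha)$, and $\overline\Pi^+(u)\sim Q_1(u/A(u))$ for some $Q_1\in\mathrm{RV}(-1-\kappa)$.*

*When they hold, $\overline\Pi_H$ is regularly varying, and*
$$r(u)\sim b(u)\sim\frac{u}{\Gamma(2-\alpha)A(u)},\qquad \psi(u)\sim\frac{b(u)\,\overline\Pi^+(u)}{E\Theta_{\alpha,\kappa}}. \tag{3.2}$$

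*(2) If (2.3) holds with any $W$ which is not NBU, then (a)–(c) hold for some $\alpha$ and $\kappa$, and $W$ is distributed as a constant multiple of $W_{\alpha,\kappa}$.*

**Remark 3.1.** (i) For $\alpha>0$, condition (c) says that $A\in\mathrm{RV}(\gamma)$ and $\overline\Pi^+\in\mathrm{RV}(-\beta)$, where $\gamma=1-\alpha$ and $\beta=\alpha(1+\kappa)$. This is the setting of case (i) of Theorems 3.1 and 3.2 of [13]. So convergence of the passage time to $W_{\alpha,\kappa}$ implies the joint convergence of time, undershoot, overshoot and path proved there, subject to their non-lattice condition when $\alpha<1$.

(ii) The laws $W_{0,\kappa}$ do not appear in [3] or [13]. For $\alpha=0$, condition (c) says that $\overline\Pi^-$ is slowly varying and that $\overline\Pi^+\sim(\overline\Pi^-)^{1+\kappa}\,\ell(1/\overline\Pi^-)$ with $\ell$ slowly varying. For instance, if $\overline\Pi^-(x)\sim1/\log x$ and $\overline\Pi^+(x)\sim1/(\log x)^2$, then
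$$P^{(u)}(\tau_u>t\log u)\to(1-e^{-t})/t.$$

(iii) Heavy tails cannot be omitted from Theorem 3.1, since Cramér's condition can give a constant limit.

The exponential law attracts a much less regular class of processes. The criterion is that the Gumbel condition of extreme value theory holds at the points visited by $Y$.

**Theorem 3.3.** *Assume (2.1) and $M\in\mathcal S$. Let $r(u)\to\infty$ and put $a(u)=b^{-1}(r(u))$. Then (2.3) holds with $W$ standard exponential if and only if, for every $t>0$,*
$$\frac{\psi(u+Y_{tr(u)})}{\psi(u)}-\exp\Big(-\frac{Y_{tr(u)}}{a(u)}\Big)\to0\quad\text{in probability}. \tag{3.3}$$

**Remark 3.2.** (i) Suppose that $M\in\mathcal S$ satisfies the Gumbel condition $\psi(u+a(u)y)/\psi(u)\to e^{-y}$, $y\ge0$. This convergence is uniform, so (3.3) holds. Thus $\tau_u/b(a(u))$ is asymptotically exponential whatever the negative jumps may be.

(ii) If $b\in\mathrm{RV}(\alpha)$ with $\alpha>0$, then $Y_{tr(u)}/a(u)$ converges to a stable subordinator or a drift, and (3.3) is equivalent to the Gumbel condition. In general it is weaker. For example, it holds with $a(u)=u$ if $b$ is slowly varying and $\psi$ is regularly varying with negative index.

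(iii) Theorem 3.3 is the only one of our theorems that assumes subexponentiality. We do not describe which processes with $M\notin\mathcal S$ have an exponential limit.

## 4. Preliminaries to the proofs

From now on (2.1) is in force. Put $I_t=-\inf_{s\le t}X_s$. The law of large numbers for the descending ladder times gives, for $0<\varepsilon<1$,
$$P\big(Y_{(1-\varepsilon)t}\le I_t\le Y_{(1+\varepsilon)t}\big)\to1\quad\text{as }t\to\infty. \tag{4.1}$$
By duality, $X_t+I_t$ has the law of $\sup_{s\le t}X_s$. Hence
$$P(X_t+I_t>K)\le\psi(K),\qquad t,K\ge0. \tag{4.2}$$

**Lemma 4.1.** *For $t>0$,*
$$P(b(Y_t)\le z)\le e^{1-t/z}\quad(z>0),\qquad P(b(Y_t)>z)\le2t/z\quad(z\ge b(1)). \tag{4.3}$$
*In particular, $\sup_tE(t/b(Y_t))^p<\infty$ for each $p>0$. As $t\to\infty$, both $b(Y_t)/t$ and $b(-X_t)/t$ are tight in $(0,\infty)$.*

*Proof.* For (4.3), apply Markov's inequality to $e^{-Y_t/x}$ and to $1-e^{-Y_t/x}$, and use (2.7). The other assertions about $Y$ follow. By (4.1), $b(I_t)/t$ is tight in $(0,\infty)$. Subadditivity gives $b(I_t)-b(X_t+I_t)\le b(-X_t)\le b(I_t)$, and (4.2) completes the proof. ∎

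The next lemma is the form of the single big jump principle that we need. Define
$$F(u,t)=E\psi(u+Y_t),$$
which is non-increasing in each variable.

**Lemma 4.2.** *Assume $M\in\mathcal S$.*

*(i) For each $K>0$, $\ \limsup P^{(u)}(X_{\tau_K}\le u)\le2\psi(K)$.*

*(ii) Let $r(u)\to\infty$ and $0<W<\infty$ a.s. Then (2.3) holds if and only if $F(u,tr(u))/\psi(u)\to w(t)$ at every continuity point $t>0$ of $w$.*

*Proof.* (i) On $\{\tau_K<\infty\}=\{M>K\}$ we have $M=X_{\tau_K}+M'$, where $M'$ is a copy of $M$ independent of $\mathcal F_{\tau_K}$. Consider the event $\{X_{\tau_K}\le u<M\}$.

The part of it where $M'\le K$ has probability at most $\psi(u)-\psi(u+K)=o(\psi(u))$. Since $X_{\tau_K}\le M$, the remaining part has probability at most
$$P(M_1>K,\ M_2>K,\ M_1+M_2>u),$$
where $M_1,M_2$ are independent copies of $M$. For $u>2K$ this equals
$$P(M_1+M_2>u)-2P(M_1\le K,\ M_1+M_2>u)=(2\psi(K)+o(1))\psi(u).$$

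(ii) By (2.2) and (i), uniformly in $t$,
$$0\le\psi(u)w_u(t)-E[\psi(u-X_t);\tau_K>t]\le(2\psi(K)+o(1))\psi(u).$$
Recall that $\psi$ is long-tailed. On $\{\tau_K>t\}$ we have $\psi(u-X_t)\le\psi(u-K)\sim\psi(u)$. On $\{X_t+I_t\le K\}$ we have $\psi(u-X_t)=\psi(u+I_t)+o(\psi(u))$ uniformly. Each of these two events has probability at least $1-\psi(K)$.

Letting $K\to\infty$ gives $\psi(u)w_u(t)=E\psi(u+I_t)+o(\psi(u))$, uniformly in $t$. By (4.1), as $u,t\to\infty$,
$$F(u,(1+\varepsilon)t)-o(\psi(u))\le\psi(u)w_u(t)\le F(u,(1-\varepsilon)t)+o(\psi(u)).$$
The assertion follows. ∎

In the rest of this section we assume (2.3), but not subexponentiality. For each $K$,
$$\sup_{v\le K}w_v(t)\le P\Big(\sup_{s\ge t}X_s>0\Big)\Big/\psi(K)\to0\quad\text{as }t\to\infty. \tag{4.4}$$
So the quantiles of $\tau_u$ under $P^{(u)}$ are locally bounded in $u$. By (2.3), a constant multiple of a suitable quantile is asymptotic to $r(u)$. We may therefore assume that $r$ is measurable, locally bounded and at least $1$.

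For a continuity point $t>0$ of $w$, define a measure on $[0,\infty]$ by
$$\mu_{u,t}(dx)=P^{(u)}\Big(\tau_u>tr(u),\ \frac{r(u-X_{tr(u)})}{r(u)}\in dx\Big).$$
It records how the time scale of the conditioned process has changed by time $tr(u)$.

**Lemma 4.3.** *(i) Every weak limit point $\mu$ of $\mu_{u,t}$, as $u\to\infty$, has mass $w(t)$ and satisfies*
$$w(t+s)=\int_{[0,\infty]}w(s/x)\,\mu(dx),\qquad s>0, \tag{4.5}$$
*where $w(\infty)=0$.*

*(ii) For each $\varepsilon>0$ there is $C_\varepsilon\geq 1$ such that, for all large $u$ and all stopping times $\sigma$,*
$$P^{(u)}\big(\sigma<\tau_u,\ r(u-X_\sigma)>C_\varepsilon r(u)\big)\le\varepsilon, \tag{4.6}$$
*and*
$$r(u/2)>C_\varepsilon r(u)\quad\Longrightarrow\quad\psi(u/2)^2\le\varepsilon\psi(u). \tag{4.7}$$

*Proof.* (i) Put $V=u-X_{tr(u)}$ and $R=r(V)/r(u)$. By (2.2),
$$w_u((t+s)r(u))=E^{(u)}\big[w_V(r(V)s/R);\ \tau_u>tr(u)\big].$$
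Given $\delta\in(0,1)$, (2.3) provides $K$ such that
$$w((1+\delta)y)-\delta\le w_v(r(v)y)\le w((1-\delta)y)+\delta\qquad\text{for all }v>K,\ y>0.$$
On $\{V\le K\}$, both $R$ and $w_V(sr(u))$ tend to $0$ uniformly, the latter by (4.4). Hence (4.5) holds for all but countably many $s$. Both sides are right-continuous, so it holds for all $s$.

(ii) Choose $c_0>0$ such that $w_v(c_0r(v))\ge1/2$ for large $v$. Then choose $C_\varepsilon$ such that $w_u(c_0C_\varepsilon r(u))\le\varepsilon/2$ for large $u$.

On the event in (4.6), $u-X_\sigma$ is large, because $r$ is locally bounded. By (2.2), given that event, $\tau_u>c_0C_\varepsilon r(u)$ with probability at least $1/2$. This proves (4.6).

Next, the Markov property at $\tau_{u/2}$ gives $\psi(u/2)^2w_{u/2}(s)\le\psi(u)w_u(s)$ for every $s$. Taking $s=c_0r(u/2)$ proves (4.7). ∎

## 5. The case $W$ not NBU (regular variation)

This section proves Theorem 3.2. We first show that a limit which is not NBU forces subexponentiality. The idea is that the conditioned process must then be able to increase its time scale. At a level where $r$ is near a record, it can do so only by moving away from the barrier.

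**Proposition 5.1.** *Assume (2.3) with $W$ not NBU. Then $\chi=\psi\circ b^{-1}$ is dominatedly varying, and $M\in\mathcal S$.*

*Proof.* By right-continuity there are continuity points $s,t>0$ of $w$ with $w(t+s)>w(t)w(s)$. Choose $c>1$ and $\delta>0$ such that $w(t+s)>w(t)w(s/c^2)+2\delta$. By (4.5), every limit point $\mu$ of $\mu_{u,t}$ has $\mu(c^2,\infty]>2\delta$. So, with $V=u-X_{tr(u)}$, for all large $u$,
$$E\big[\psi(V);\ \tau_u>tr(u),\ r(V)>c^2r(u)\big]\ge\delta\psi(u). \tag{5.1}$$

Call $u$ a *record* if $r(v)\le cr(u)$ for all $v\le u$. There are arbitrarily large records. At a record, the event in (5.1) implies $V>u$, and hence $\psi(V)\le\psi(u)$.

By Lemma 4.1 there is $\eta\in(0,\delta/3)$ such that, for large $u$, $b(V-u)/r(u)\in[\eta,1/\eta]$ with probability at least $1-\delta/3$. It follows from (5.1) that for each large record $u$ there is a number $v>u$ with
$$r(v)>c^2r(u),\qquad\psi(v)\ge\eta\psi(u),\qquad\eta r(u)\le b(v-u)\le r(u)/\eta. \tag{5.2}$$
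Choose $u'\le v$ such that $r(u')\ge r(v)$ and $cr(u')\ge\sup_{x\le v}r(x)$. Then $u'$ is a record, and $u'>u$.

Iterating, we obtain records $u_0<u_1<\cdots$ and numbers $v_k\ge u_{k+1}$ such that each pair $(u_k,v_k)$ satisfies (5.2). In particular,
$$r(u_{k+1})>c^2r(u_k),\qquad\psi(u_{k+1})\ge\eta\psi(u_k).$$
As $r$ is locally bounded, $u_k\to\infty$. Subadditivity of $b$ and the geometric growth of $r(u_k)$ give
$$b(u_{k+1})\le b(u_0)+\eta^{-1}\sum_{j\le k}r(u_j)\le Cr(u_k).$$

Fix $m$ with $\eta c^{2m}\ge2C$. If $u_k\le x\le u_{k+1}$ and $b(y)\le2b(x)$, then
$$b(y)\le2Cr(u_k)\le\eta r(u_{k+m})\le b(v_{k+m}).$$
So $\psi(y)\ge\psi(v_{k+m})\ge\eta^{m+1}\psi(x)$. Thus $\chi$ is dominatedly varying. Since $b(2x)\le2b(x)$, so is $\psi$.

It remains to show that $\psi$ is long-tailed. Fix $T>0$. By (2.3), $w_u(T)\to1$. Hence
$$\psi(u)\sim E[\psi(u-X_T);\tau_u>T],\qquad P(\tau_{u/2}\le T)=o(\psi(u/2))=o(\psi(u)).$$
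Split the expectation according as $X_T\le-1$, $-1<X_T\le u/2$, or $X_T>u/2$. This gives
$$(1+o(1))\psi(u)\le\psi(u+1)+\psi(u/2)P(X_T>-1).$$
Divide by $\psi(u)$, and let $u\to\infty$ and then $T\to\infty$. We obtain $\psi(u+1)\sim\psi(u)$. ∎

We now improve dominated variation to regular variation. The last step of the proof is the classical converse of the Darling–Kac theorem ([9], [6, Section 8.11]), in a form suited to subordinators.

**Proposition 5.2.** *Assume (2.3) with $W$ not NBU. Then condition (b) of Theorem 3.2 holds for some $\alpha\in[0,1]$ and $\kappa>0$.*

*Proof.* By Proposition 5.1 and Lemma 4.2,
$$F(u,\theta r(u))/\psi(u)\to w(\theta)\quad\text{at continuity points }\theta>0\text{ of }w. \tag{5.3}$$
Put $G(t)=F(0,t)=E\chi(b(Y_t))$.

*Step 1: orders of magnitude.* Dominated variation provides $p,C>0$ such that $\chi(z)\le C(1+t/z)^p\chi(t)$ for all $z$ in the domain of $\chi$ and all large $t$. By Lemma 4.1, $\chi(b(Y_t))/\chi(t)$ is then bounded in $L^2$ for large $t$. Also $G(t)\ge\chi(4t)/2$ by (4.3). So, as $t\to\infty$,
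$$G(t)\asymp\chi(t),\qquad\text{and }\ \psi(Y_t)/G(t)\text{ is uniformly integrable}. \tag{5.4}$$
In particular, $G$ is dominatedly varying.

Similarly, $F(u,b(u))\ge\chi(5b(u))/2\ge c\psi(u)$ for some $c>0$ and all large $u$. Apply (5.3) at a point $\theta_1$ with $w(\theta_1)<c$. It shows that
$$b(u)\le\theta_1r(u)\quad\text{for large }u. \tag{5.5}$$

As $\psi$ is long-tailed, $F(u+1,t)=F(u,t)+o(\psi(u))$ uniformly in $t$. By (5.3) and convergence of types, $r(u+1)\sim r(u)$. Consequently, for each $\lambda>1$, every interval $[z,\lambda z]$ with $z$ large contains a value of $r$.

*Step 2: $G$ is regularly varying.* We use the fact that $F(u,t)$ hardly depends on $u$ when $t$ is much larger than $b(u)$. By the Markov property of $Y$ and (4.3),
$$G(t+s)=EF(Y_s,t)\le F(u,t)+e^{1-s/b(u)}G(t),\qquad F(u,t)\le G(t).$$
Take $t=\theta r(u)$ and $s=\varepsilon t$, where $0<\varepsilon<1$. By (5.5) and the dominated variation of $G$, for all sufficiently large $\theta$ and $u$,
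$$G((1+\varepsilon)t)\le(1+\varepsilon)F(u,t).$$
Put $g_u(\theta)=G(\theta r(u))/\psi(u)$. With (5.3), these bounds show that for each $\lambda>1$ and all sufficiently large $\theta$,
$$w(\theta)\le\liminf g_u(\theta)\le\limsup g_u(\theta)\le\lambda\,w(\theta/\lambda). \tag{5.6}$$
The first inequality holds for all $\theta>0$. So $\liminf g_u(\theta)>0$ for small $\theta$, and then for every $\theta$ by dominated variation. Hence $w$ never vanishes.

Let $G^*(x)$ and $G_*(x)$ be the upper and lower limits of $G(xt)/G(t)$ as $t\to\infty$. Both are positive, finite and non-increasing in $x$. For large $t$ choose $u$ with $\theta r(u)\le t\le\lambda\theta r(u)$. Then
$$\frac{g_u(\lambda x\theta)}{g_u(\theta)}\le\frac{G(xt)}{G(t)}\le\frac{g_u(x\theta)}{g_u(\lambda\theta)}.$$
By (5.6), for fixed $x,x'>0$ and large $\theta,\theta'$,
$$G^*(x)\le\frac{\lambda\,w(x\theta/\lambda)}{w(\lambda\theta)},\qquad G_*(x')\ge\frac{w(\lambda x'\theta')}{\lambda\,w(\theta'/\lambda)}.$$
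Taking $\theta'=\lambda^2\theta$ and $x'=x/\lambda^4$ gives $G^*(x)\le\lambda^2G_*(x/\lambda^4)$. Let $\lambda\downarrow1$. Then $G^*=G_*$ at all continuity points of $G_*$. By the characterisation theorem [6, Theorem 1.4.1], $G\in\mathrm{RV}(-\kappa)$ for some $\kappa\ge0$.

Now $g_u(\theta)\sim\theta^{-\kappa}g_u(1)$. Applying (5.6) at $\theta$ and at $\lambda\theta$ gives, for large $\theta$,
$$\theta^\kappa w(\theta)\le\liminf g_u(1)\le\limsup g_u(1)\le\lambda^{1+\kappa}\theta^\kappa w(\theta).$$
So $g_u(1)$ tends to some $C_0\in(0,\infty)$, and $\theta^\kappa w(\theta)\to C_0$ as $\theta\to\infty$. Since $w(\theta)\to0$, we have $\kappa>0$. We have shown that
$$\psi(u)\sim G(r(u))/C_0,\qquad G\in\mathrm{RV}(-\kappa),\quad\kappa>0. \tag{5.7}$$

Inverting (5.7) shows that $r$ is asymptotic to a non-decreasing function, so we now take $r$ non-decreasing. By (5.4) and (5.7), $G(b(u))\asymp G(r(u))$. Hence
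$$r\asymp b. \tag{5.8}$$

*Step 3: $r(Y_t)/t$ converges in law as $t\to\infty$.* By (5.8) and Lemma 4.1 it is tight in $(0,\infty)$. Let $R$ be a subsequential limit. We have
$$\frac{G((1+s)t)}{G(t)}=E\Big[\frac{\psi(Y_t)}{G(t)}\cdot\frac{F(Y_t,st)}{\psi(Y_t)}\Big].$$
Pass to the limit using (5.3), (5.4) and (5.7). We obtain
$$(1+s)^{-\kappa}=C_0^{-1}E\big[R^{-\kappa}w(s/R)\big]$$
for all but countably many $s$, and so for all $s\ge0$ by right-continuity.

Taking $s=0$ shows that $C_0^{-1}x^{-\kappa}P(R\in dx)$ is a probability law. If $\widetilde R$ has this law and is independent of $W$, then $\widetilde RW$ has tail $(1+s)^{-\kappa}$. Therefore, for real $z$,
$$E\widetilde R^{\,iz}\,EW^{iz}=\Gamma(1+iz)\Gamma(\kappa-iz)/\Gamma(\kappa)\ne0.$$
This determines the law of $\widetilde R$, and hence that of $R$. So $r(Y_t)/t\Rightarrow R$.

*Step 4: $b$ is regularly varying.* The functions $x\mapsto r(xy)/b(y)$ are non-decreasing. By (5.8), for each $x>0$ they stay bounded away from $0$ and $\infty$ as $y\to\infty$. Let $m$ be a pointwise subsequential limit, which exists by Helly's theorem.

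With $\mathbf e$ standard exponential and independent of $Y$, (2.7) gives $P(Y_{tb(y)}\le y\mathbf e)=e^{-t}$. Since $r$ is monotone,
$$P\big(r(Y_{tb(y)})<r(y\mathbf e)\big)\le e^{-t}\le P\big(r(Y_{tb(y)})\le r(y\mathbf e)\big).$$
By Step 3, $P(tR\le m(\mathbf e))=e^{-t}$ for all but countably many $t$, where $R$ and $\mathbf e$ are independent. Hence
$$E\,m(\mathbf e)^{iz}\,ER^{-iz}=\Gamma(1+iz)\ne0.$$
This determines the law of $m(\mathbf e)$, and so determines the monotone function $m$ at its continuity points.

Thus $r(xy)/b(y)$ has a positive finite limit for all but countably many $x$. By the characterisation theorem, $r$ is regularly varying, and then $r\sim cb$ for some $c>0$. The index $\alpha$ lies in $[0,1]$, because $b$ increases and $b(x)/x$ does not. Together with (5.7), this is condition (b). ∎

The limit laws are identified by the next lemma. Its case $\alpha=0$ rests on Darling's observation [8] about sums with slowly varying tails.

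**Lemma 5.1.** *Let $b\in\mathrm{RV}(\alpha)$ and $\kappa>0$. Let $f$ be non-increasing, with $f(u)\sim Q(b(u))$ for some $Q\in\mathrm{RV}(-\kappa)$. Then, for $t>0$,*
$$Ef(u+Y_{tb(u)})/f(u)\to P(W_{\alpha,\kappa}>t).$$

*Proof.* We show that $b(u+Y_{tb(u)})/b(u)$ converges in law to a finite variable $B$. The required limit is then $EB^{-\kappa}$, by bounded convergence. By (2.7),
$$Ee^{-\lambda Y_{tb(u)}/u}\to e^{-t\lambda^\alpha},\qquad\lambda>0. \tag{5.9}$$

Let $\alpha>0$. Then $B=(1+D)^\alpha$, where $D$ has the Laplace transform on the right of (5.9). Let $Z$ be gamma distributed with shape $\alpha\kappa$, independent of $D$. Then $EB^{-\kappa}=Ee^{-DZ}=Ee^{-tZ^\alpha}$, and $Z^\alpha$ has the law of $\Theta_{\alpha,\kappa}$.

Let $\alpha=0$. Then (5.9) says that $P(Y_{sb(x)}\le cx)\to e^{-s}$ as $x\to\infty$, for all $c,s>0$. For $z>1$ take $x=b^{-1}(zb(u))$, so that $x/u\to\infty$. Then
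$$P\big(b(u+Y_{tb(u)})\le zb(u)\big)=P\big(Y_{(t/z)b(x)}\le x-u\big)\to e^{-t/z}.$$
So $B=\max(1,t/\mathbf e)$, and $EB^{-\kappa}=\int_0^1e^{-tx}\kappa x^{\kappa-1}\,dx$. ∎

*Proof of Theorem 3.2.* **(b) implies (a).** Under (b), $\psi$ is regularly varying, so $M\in\mathcal S$. Lemmas 5.1 and 4.2(ii) give (a) with $r=b$.

**Part (2), and (a) implies (b).** If $W$ is not NBU, Proposition 5.2 gives (b) for some $\alpha$ and $\kappa$. By the previous paragraph and convergence of types, $W$ is a multiple of $W_{\alpha,\kappa}$. This applies in particular under (a). The parameters must then be those in (a), since the laws (3.1) are of distinct types, and also $r\sim b$.

**(c) implies (b).** By (2.8), $b\in\mathrm{RV}(\alpha)$ and $\overline\Pi^+\sim Q\circ b$ with $Q\in\mathrm{RV}(-1-\kappa)$. By (2.4),
$$\frac{\overline\Pi_H(u)}{b(u)\overline\Pi^+(u)}=\int_0^\infty\frac{E\,\overline\Pi^+(u+Y_{tb(u)})}{\overline\Pi^+(u)}\,dt.$$
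The integrand tends to $P(W_{\alpha,\kappa+1}>t)$ by Lemma 5.1. By Potter's bounds and Lemma 4.1, for large $u$ it is at most $\min(1,Ct^{-1-\kappa/2})$. So the integral tends to $EW_{\alpha,\kappa+1}\in(0,\infty)$. Thus $\overline\Pi_H$ is regularly varying, and (2.5) gives (b).

**(b) implies (c).** We know that $M\in\mathcal S$ and that (a) holds with $r=b$. For $u>K$, the compensation formula gives
$$P(\tau_K\le T,\ X_{\tau_K}>u)=\int_0^TE\big[\overline\Pi^+(u-X_t);\ \tau_K>t\big]\,dt. \tag{5.10}$$
Take $T=\delta b(u)$. By Lemma 4.2(i), the left side divided by $\psi(u)$ differs from $1-w(\delta)$ by at most $2\psi(K)+o(1)$.

For $0<\varepsilon<1$, the right side of (5.10) lies between
$$T\,\overline\Pi^+((1+\varepsilon)u)\big(1-P(I_T>\varepsilon u)-\psi(K)\big)\quad\text{and}\quad T\,\overline\Pi^+(u-K).$$
By (4.1), (4.3) and $b(\varepsilon u)\ge\varepsilon b(u)$, we have $P(I_T>\varepsilon u)\le4\delta/\varepsilon+o(1)$.

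The function $\psi/b$ belongs to $\mathrm{RV}(-\beta)$, where $\beta=\alpha(1+\kappa)$. Let $u\to\infty$ and then $K\to\infty$. For $4\delta<\varepsilon$ we obtain
$$\frac{1-w(\delta)}{\delta}\le\liminf\frac{b(u)\overline\Pi^+(u)}{\psi(u)}\le\limsup\frac{b(u)\overline\Pi^+(u)}{\psi(u)}\le\frac{(1+\varepsilon)^\beta}{1-4\delta/\varepsilon}\cdot\frac{1-w(\delta)}{\delta}.$$
Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$. By (3.1), both bounds tend to $E\Theta_{\alpha,\kappa}$. With (2.8), this proves (3.2) and (c). ∎

## 6. The case $W$ NBU (exponential limit)

To prove Theorem 3.1 we must show that, under heavy tails, an NBU limit is exponential. The difficulty is that a heavy-tailed process need not cross the level in a single jump.

We look for special levels at which it does, and at which its time scale is also unlikely to decrease. They are found by maximising a weighted version of $\psi/r^k$, in the manner of Pólya peaks. The use of a concave weight to find levels dominated by one jump comes from the lower limit theorems in [15] and [11]. The factor $r^{-k}$ is added here to control the time scale.

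**Proposition 6.1.** *If $X$ is heavy-tailed and (2.3) holds, then $W$ is NWU.*

*Proof.* Since $M\ge X_1$, we have $Ee^{\varepsilon M}=\infty$ for all $\varepsilon>0$. By [11, Lemma 2], there is then a non-decreasing concave function $h\ge0$ with
$$Ee^{h(M)}<\infty,\qquad E\,Me^{h(M)}=\infty. \tag{6.1}$$
It is subadditive, and necessarily $h(x)=o(x)$. Fix an integer $k\ge1$, and put
$$p=3k+3,\qquad m(x)=(1+x)^pe^{h(x)},\qquad\varphi(x)=\psi(x)/r(x)^k\le1.$$

*Step 1: $\varphi m$ is unbounded.* By (6.1) there is a sequence of points $x\to\infty$ along which $x^3e^{h(x)}\psi(x)\to\infty$. Along it, $\psi(x)\ge e^{-x}$ eventually. It suffices to find, for each such $x$, a point $x'$ with
$$x'\ge x,\qquad\psi(x')\ge\psi(x)/2,\qquad r(x')\le Cx'^3, \tag{6.2}$$
where $C$ does not depend on $x$.

If $r(x)\le x^3$, take $x'=x$. Otherwise put $L=r(x)^{1/3}>x$, and let $\sigma$ be the first exit time of $X$ from $[-L,L]$. Since $b(2L)\le2Lb(1)$, Lemma 4.1 provides $C_1$ such that $P(X_{C_1L}\ge-2L)\le e^{-2}$ for large $L$. Considering $\lceil L\rceil$ consecutive increments over intervals of length $C_1L$, we get
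$$P(\sigma>2C_1L^2)\le e^{-2L}=o(\psi(x)).$$
Since $L^2=o(r(x))$, (2.3) now gives $P^{(x)}(\sigma<\tau_x)\to1$.

On $\{\sigma<\tau_x\}$ the exit is downwards, so $V=x-X_\sigma\ge L$. By (2.2) and (4.6), for large $x$,
$$E\big[\psi(V);\ \sigma<\tau_x,\ r(V)\le C_{1/4}L^3\big]\ge\tfrac23\psi(x).$$
Some value $x'$ of $V$ therefore satisfies (6.2).

*Step 2: choice of levels.* Choose $u=u_n$ at which the bounded function $\varphi(v)m(v\wedge n)$, $v\ge0$, attains at least half of its supremum. By Step 1 these suprema tend to infinity, so $u_n\to\infty$. In the rest of the proof, $u$ runs through this sequence.

The function $m$ is non-decreasing, and $m(u)\le2^pe^{h(y)}m(u-y)$ for $0\le y\le u/2$. Both properties pass to $m(\cdot\wedge n)$. Hence
$$\psi(v)\le2\Big(\frac{r(v)}{r(u)}\Big)^k\psi(u),\qquad v\ge u, \tag{6.3}$$
$$\psi(u-y)\le2^{p+1}e^{h(y)}\Big(\frac{r(u-y)}{r(u)}\Big)^k\psi(u),\qquad0\le y\le u/2. \tag{6.4}$$

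*Step 3: one jump suffices at these levels.* We claim that
$$\lim_{K\to\infty}\limsup_{n\to\infty}P^{(u)}(X_{\tau_K}<u-K)=0. \tag{6.5}$$
Put $\xi_1=X_{\tau_K}$, defined when $\tau_K<\infty$. Let $\xi_2$ be the same quantity for the process $X_{\tau_K+t}-X_{\tau_K}$.

On $\{\xi_1<u-K,\ M>u\}$ both variables are defined. Given that both are defined, they are independent and identically distributed, and $M=\xi_1+\xi_2+M''$ with $M''$ an independent copy of $M$. Either one of them is at most $u/2$, or both exceed $u/2$. By symmetry,
$$P^{(u)}(\xi_1<u-K)\le2P^{(u)}(\xi_1\le u/2)+\psi(u/2)^2/\psi(u). \tag{6.6}$$

Fix $\varepsilon>0$. By (2.2), (4.6), (6.4) and $\xi_1\le M$, for large $n$,
$$P^{(u)}(\xi_1\le u/2)\le\varepsilon+2^{p+1}C_\varepsilon^k\,E[e^{h(M)};M>K].$$
If $r(u/2)>C_\varepsilon r(u)$, the last term of (6.6) is at most $\varepsilon$, by (4.7). Otherwise (6.4) bounds it by $2^{p+1}C_\varepsilon^ke^{h(u/2)}\psi(u/2)$, which tends to $0$ by (6.1). Letting $n\to\infty$, then $K\to\infty$, and then $\varepsilon\downarrow0$ proves (6.5).

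*Step 4: the time scale rarely decreases.* Let $t>0$ be a continuity point of $w$, let $0<\delta<1$, and put $T=tr(u)$. The number $\mu_{u,t}[0,1-\delta)$ is the $P^{(u)}$-probability of
$$\{\tau_u>T,\ r(u-X_T)<(1-\delta)r(u)\}.$$
We cover this event by four parts.

- The part where $X_T\le0$ has probability at most $2(1-\delta)^k$, by (2.2) and (6.3).
- The part where $X_T>0$ and $\tau_K>T$ has probability at most $2^{p+1}e^{h(K)}P(X_T>0)$, by (6.4). This tends to $0$.
- The part where $\tau_K\le T$ and $\xi_1<u-K$ is controlled by (6.5).
- The part where $\tau_K\le T$ and $\xi_1\ge u-K$ has probability at most
$$\sup_{v\le K}w_v(\varepsilon r(u))+P^{(u)}\big(T<\tau_u\le T+\varepsilon r(u)\big).$$
By (4.4) and (2.3), this tends to $0$ as $n\to\infty$ and then $\varepsilon\downarrow0$.

So any limit point $\mu$ of $\mu_{u_n,t}$ satisfies $\mu[0,1-\delta)\le2(1-\delta)^k$. By (4.5),
$$w(t+s)\ge w\big(s/(1-\delta)\big)\big(w(t)-2(1-\delta)^k\big),\qquad s>0.$$
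This inequality no longer involves the sequence $u_n$. Let $k\to\infty$ and then $\delta\downarrow0$. By right-continuity, $w(t+s)\ge w(t)w(s)$ for all $s,t\ge0$. ∎

*Proof of Theorem 3.1.* If $W$ is not NBU, apply Theorem 3.2(2). If $W$ is NBU, then it is also NWU by Proposition 6.1, and so it is exponential.

It remains to give examples. For $\alpha<1$, take a compound Poisson process whose tails satisfy, for large $x$,
$$\overline\Pi^-(x)=x^{-\alpha}\quad(\text{or }1/\log x\text{ if }\alpha=0),\qquad\overline\Pi^+(x)=\overline\Pi^-(x)^{1+\kappa}.$$
Here $EX_1^-=\infty$ and $\int^\infty(x/A(x))\,\Pi(dx)<\infty$, so $X_t\to-\infty$ by Erickson's test [14]. For $\alpha=1$, take $\overline\Pi^+(x)=x^{-1-\kappa}$ for large $x$, and a drift which makes the mean finite and negative. In each case condition (c) of Theorem 3.2 holds. Lognormal jumps with a finite negative mean give the exponential law [3]. ∎

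Finally we prove Theorem 3.3. Necessity is an approximate version of the Choquet–Deny theorem [7], and Step 4 below adapts the usual martingale proof of that theorem.

*Proof of Theorem 3.3.* If (3.3) holds, then $F(u,tr(u))/\psi(u)\to e^{-t}$ by (2.7), and Lemma 4.2(ii) applies.

Conversely, suppose that the limit is standard exponential. By Lemma 4.2(ii) and monotonicity,
$$F(u,sr(u))/\psi(u)\to e^{-s}\quad\text{uniformly in }s\ge0. \tag{6.7}$$
Fix $t>0$. Suppressing the dependence on $u$, write
$$S_n=\xi_1+\dots+\xi_n=\frac{Y_{ntr(u)}}{a(u)},\qquad f(y)=\frac{\psi(u+a(u)y)}{\psi(u)},\qquad\theta=e^{-t}=Ee^{-\xi_1}.$$
Then $Ef(S_n)\to\theta^n$ for each $n$. We must show that $E|f(\xi_1)-e^{-\xi_1}|\to0$. For this we may pass to subsequences freely.

*Step 1: $f$ is an approximate eigenfunction.* Suppose that $v=v(u)\ge u$ and $\psi(v)\ge\varepsilon\psi(u)$. Since $F(v,\cdot)\le F(u,\cdot)$, (6.7) gives
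$$\varepsilon\exp(-sr(u)/r(v))\le e^{-s}+o(1)\qquad\text{for every }s.$$
Taking $s$ large shows that $\liminf r(u)/r(v)\ge1$.

Put $\Delta(y)=Ef(y+\xi_1)-\theta f(y)$. Applying (6.7) at the level $v=u+a(u)y$ shows that $\Delta\le o(1)$ uniformly on $\{f\ge\varepsilon\}$. Elsewhere $\Delta\le\varepsilon$. So $\sup_y\Delta(y)^+\to0$. Also $E\Delta(S_n)\to0$. Therefore
$$E|\Delta(S_n)|\to0,\qquad n\ge0. \tag{6.8}$$

*Step 2: no mass escapes to infinity.* The laws of $(\xi_1,\dots,\xi_n)$ under the measures $\theta^{-n}f(S_n)\,dP$ are exchangeable. By (6.8) they are asymptotically consistent. Along a subsequence they therefore converge to the marginals of an infinite exchangeable sequence with values in $[0,\infty]$. We claim that its terms are finite.

If not, then by de Finetti's theorem the first two terms are both infinite with positive probability. So there is $c>0$ such that, for every $K$,
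$$\liminf E[f(\xi_1+K);\xi_1>K]\ge\liminf E[f(S_2);\xi_1>K,\ \xi_2>K]\ge c.$$
Consider the $n$ disjoint events on which one of $\xi_1,\dots,\xi_n$ exceeds $nK$ and the others are at most $K$. Since $P(\xi_1\le K)\ge\theta-e^{-K}$, for large $K$ they give
$$\theta^n=\lim Ef(S_n)\ge nc\,(\theta-e^{-K})^{n-1}.$$
Letting $K\to\infty$ yields $\theta\ge nc$ for every $n$, which is impossible.

*Step 3: a bounded limiting martingale.* Under $\widehat P$, let the $\xi_i$ be independent with law $\theta^{-1}e^{-y}P(\xi_1\in dy)$. Their tails are at most $\theta^{-1}e^{-y}$. Put $\phi(y)=e^yf(y)$, so that $\phi(S_n)\,d\widehat P=\theta^{-n}f(S_n)\,dP$ on $\sigma(\xi_1,\dots,\xi_n)$.

By Step 2 and $\phi(y)\le e^y$, for each $n$ the variables $\phi(S_n)$ are uniformly integrable under $\widehat P$. By (6.8),
$$\widehat E\,\big|\widehat E[\phi(S_{n+1})\mid\xi_1,\dots,\xi_n]-\phi(S_n)\big|=\theta^{-n-1}E|\Delta(S_n)|\to0. \tag{6.9}$$
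Along a further subsequence, $(S_n,\phi(S_n))_{n\ge0}$ therefore converges in law under $\widehat P$ to $(S_n',N_n)_{n\ge0}$. Here $S'$ is a random walk with non-negative steps of finite mean, and $N$ is a non-negative martingale with $N_0=1$.

We show that $N$ is bounded. If $S'\equiv0$, then $N_n\le1$. Otherwise, renewal theory provides $K$ such that, for every $y\ge K$, the walk $S'$ visits $(y-K,y)$ with probability at least $1/2$.

Suppose that for some fixed $y\ge K$ we had $\phi(y)>4e^K$ infinitely often along the subsequence. As $f$ is non-increasing, we would have $N_n\ge4$ whenever $S'_n\in(y-K,y)$. This contradicts Doob's inequality $P(\sup_n N_n\ge4)\le1/4$.

So $\limsup\phi(y)\le4e^K$ for every $y\ge K$, and trivially for $y<K$. Since $\phi(y)\le e\,\phi(\lfloor y\rfloor)$, it follows that $N_n\le4e^{K+1}$ for all $n$.

*Step 4: conclusion.* By (6.9), $\widehat E[\phi(S_{n+1})\mid\xi_1]-\phi(\xi_1)\to0$ in $L^1$. The variable $S_{n+1}-\xi_1$ is independent of $\xi_1$, and $\widehat E\phi(S_{n+1}-\xi_1)\to1$. By Jensen's inequality and exchangeability,
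$$\limsup\widehat E|\phi(\xi_1)-1|\le\lim\widehat E|\phi(S_{n+1})-\phi(S_{n+1}-\xi_1)|=E|N_{n+1}-N_n|.$$
The right side tends to $0$ as $n\to\infty$, because $N$ is a bounded martingale. Since
$$\widehat E|\phi(\xi_1)-1|=\theta^{-1}E|f(\xi_1)-e^{-\xi_1}|,$$
this proves (3.3). ∎

## 7. Random walks

Let $(Z_n)$ be a random walk which drifts to $-\infty$ and takes positive steps with positive probability. Put $\nu_u=\inf\{n:Z_n>u\}$. Let $X_t=Z_{N(t)}$, where $N$ is an independent Poisson process of rate $1$.

The two processes have the same supremum. On $\{\nu_u<\infty\}$, the time $\tau_u$ is a sum of $\nu_u$ standard exponential variables which are independent of the walk. By the law of large numbers, (2.3) holds for $\tau_u$ if and only if it holds for $\nu_u$, with the same $r$ and $W$.

Theorems 3.1–3.3 therefore hold for $\nu_u$. In them, $\overline\Pi^\pm$ are the tails of $Z_1$, heavy tails mean that $Ee^{\varepsilon Z_1}=\infty$ for all $\varepsilon>0$, and $Y$ and $b$ are those of $X$.
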